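\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A criterion for $p$-adic interpolation of iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Poonen proved that the iterates of an analytic self-map $f$ of the closed $p$-adic unit polydisk have an analytic interpolation if $f(\xx)\equiv\xx \pmod{p^c}$ with $c>1/(p-1)$. In dimension $d$, we give a necessary and sufficient condition for every $c>1/p+\cdots+1/p^{d-1}$: the eigenvalues of an explicit finite matrix must lie at distance less than $p^{-1/(p-1)}$ from $1$. This range is optimal for all $p$ and $d$, since at its endpoint no congruence on $f$ decides whether an interpolation exists. With no hypothesis on $c$, and for infinite residue field, we also determine the maps all of whose small perturbations can be interpolated.
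\end{abstract}

\maketitle

The $p$-adic method in arithmetic dynamics rests on extending $n\mapsto f^n(\xx)$ to an analytic function of $n$. Such extensions were constructed by Rivera-Letelier~\cite[\S3.2]{RL03} in one variable, and by Bell~\cite{Bel06} and Bell, Ghioca, and Tucker~\cite[\S3]{BGT10} in several. Poonen~\cite[Theorem~1]{Poo14} showed that it suffices to have $f(\xx)\equiv\xx\pmod{p^c}$ with $c>1/(p-1)$, and his theorem has since been applied to group actions and flows \cite{CX18,CJ24,Ter26}. Xie~\cite[Theorem~8.2]{Xie23} weakened the hypothesis to a bound on the spectral radius of the difference operator of $f$; see also \cite[\S2]{Ter26} for vector fields. These conditions are sufficient but not necessary, and the spectral one involves all the powers of an operator on an infinite-dimensional space.

For $c\le 1/(p-1)$, some maps can be interpolated and others cannot. Theorem~\ref{T:main} tells them apart by one finite matrix, down to a threshold that depends on the dimension and tends to Poonen's constant as the dimension grows. The threshold cannot be lowered (Remark~\ref{R:sharp}). Theorem~\ref{T:stable}, which needs no hypothesis on $c$, shows that Xie's condition describes exactly the maps for which interpolation can be guaranteed by a congruence.

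Fix a prime $p$ and an integer $d\ge1$. Let $K$ be a complete valued field with $|p|=1/p$, with valuation ring $R$ and maximal ideal $\mm$. Put
\[
 v=-\log_p|\;|,\qquad \omega=p^{-1/(p-1)},\qquad c_d=\frac1p+\frac1{p^2}+\cdots+\frac1{p^{d-1}},
\]
so that $c_1=0$. Let $A=K\langle\xx\rangle$ be the Tate algebra in $\xx=(x_1,\dots,x_d)$, with Gauss norm $\|\;\|$ and unit ball $R\langle\xx\rangle$. Let $F$ be the completion of its fraction field. The norm of a tuple is the largest norm of a component, and $f\equiv f'\pmod{p^c}$ means $\|f-f'\|\le p^{-c}$. For a bounded operator $S$ on $A$, let $\rho(S)=\lim\|S^m\|^{1/m}$.

Given $f\in R\langle\xx\rangle^d$, define operators on $A$ by $\sigma u=u\circ f$ and $\Delta=\sigma-1$; then $\|\Delta\|=\|f-\xx\|$. An \defi{interpolation} of $f$ is a $g\in R\langle\xx,t\rangle^d$ with $g(\xx,n)=f^n(\xx)$ for all $n\in\Z_{\ge0}$. The polynomials $t(t-1)\cdots(t-m+1)$ form an orthonormal basis of $K\langle t\rangle$, so the only candidate is the Mahler series used in~\cite{Poo14},
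\begin{equation}\label{E:mahler}
 g(\xx,t)=\sum_{m\ge0}t(t-1)\cdots(t-m+1)\,\frac{\Delta^m\xx}{m!}.
\end{equation}
It is an interpolation if and only if the $\Delta^m\xx/m!$ lie in $R\langle\xx\rangle^d$ and tend to $0$.

For $q$ a power of $p$, the monomials $\xx^\ii$ with $\ii\in\{0,\dots,q-1\}^d$ form a basis of $A$ over $K\langle x_1^q,\dots,x_d^q\rangle$. Let $M_q(f)$ be the $q^d\times q^d$ matrix whose columns express the products $f_1^{i_1}\cdots f_d^{i_d}$ in this basis. We take its eigenvalues in an algebraic closure of $F$.

\begin{theorem}\label{T:main}
Let $c_d<c\le\frac1{p-1}$, and let $q\ge\bigl(4d/(c-c_d)\bigr)^{d+1}$ be a power of $p$. Suppose that $f\in R\langle\xx\rangle^d$ satisfies $f\equiv\xx\pmod{p^c}$. Then $f$ has an interpolation if and only if every eigenvalue $\mu$ of $M_q(f)$ satisfies $|\mu-1|<\omega$. In that case the interpolation satisfies $g\equiv\xx\pmod{p^{c-c_d}}$.
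\end{theorem}

Under Poonen's hypothesis the entries of $M_q(f)-I$ have norm less than $\omega$, so the eigenvalue condition holds automatically.

\begin{theorem}\label{T:stable}
For $f\in R\langle\xx\rangle^d$, consider the following conditions.
\begin{enumerate}[\upshape(a)]
\item $\rho(\Delta)<\omega$.
\item $f$ has an interpolation $g$ with $\|g-\xx\|<1$.
\item Every $f'\in R\langle\xx\rangle^d$ sufficiently close to $f$ has an interpolation.
\end{enumerate}
Then \textup{(a)} and \textup{(b)} are equivalent and imply \textup{(c)}. More precisely, if $g\equiv\xx\pmod{p^b}$ with $0<b\le\frac1{p-1}$, then every $f'$ with $\|f'-f\|<\omega\,\bigl(b/(4d)\bigr)^d$ has an interpolation. If $R/\mm$ is infinite, all three conditions are equivalent.
\end{theorem}

The main step is the inequality $\|g-\xx\|\le p^{c_d}\|f-\xx\|$, which we prove by following the elementary divisors of $\Delta$ along a chain of key polynomials in the sense of MacLane~\cite{Mac36}. A Hankel determinant then turns a bound on $\|g-\xx\|$ into a uniform bound on the powers of $\Delta$, and this allows us to replace $\sigma$ by a matrix. For linear differential equations, the analogous results are the effective bounds of Dwork and Robba~\cite{DR80} and the computation of generic radii of convergence by Christol and Dwork~\cite{CD94}.

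By~\eqref{E:mahler}, the existence of an interpolation is unaffected by enlarging $K$, as are the norms of the operators $\Delta^m$. So, except when proving (c)$\Rightarrow$(b), we assume that $K$ is algebraically closed with $v(K^\times)=\R$. For $s\in\R$ we write $p^s$ also for an element of $K$ of valuation $s$.

We will need interpolations on smaller sets of times. For $0<r\le1$, let $G_r$ be the union of the finitely many closed disks of radius $r$ centered at integers. Let $A_r$ be the algebra of analytic functions on $G_r$ with coefficients in $A$, normed by the largest of the Gauss norms on these disks. An \defi{$r$-interpolation} of $f$ is a $g\in A_r^d$ with $\|g\|\le1$ and $g(\xx,n)=f^n(\xx)$ for all $n\in\Z_{\ge0}$. Put $\gamma_k=\max(1,rp^k)/\max(1,rp^{k-1})\in[1,p]$, and
\[
 w_m=\prod_{j=1}^m\max(1,r/|j|)=\prod_{k\ge1}\gamma_k^{\lfloor m/p^k\rfloor},
 \qquad a(r)=\prod_{k\ge1}\gamma_k^{-1/p^k}.
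\]
The function $a(r)$ is continuous, equals $\omega$ at $r=1$, and tends to $1$ as $r\to0$. If $s_p(m)$ is the sum of the base $p$ digits of $m$, then the fractional parts of the $m/p^k$ add up to $s_p(m)/(p-1)$, so
\begin{equation}\label{E:weights}
 p^{-s_p(m)/(p-1)}\le a(r)^m\,w_m\le1.
\end{equation}
Let $\nabla$ be the forward difference operator in $t$. Part (i) of the next lemma is a form of Amice's theorem~\cite{Ami64}, and part (ii) for $r=1$ is Xie's criterion.

\begin{lemma}\label{L:amice}\hfill
\begin{enumerate}[\upshape(i)]
\item In $A_r$ we have $\|\binom tm\|\le w_m$, and $\|(\nabla^m\phi)(0)\|\le\|\phi\|/w_m$ for all $\phi\in A_r$.
\item If $\rho(\Delta)<a(r)$, then $f$ has an $r$-interpolation.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $N_m=|m!|\,w_m=\prod_{j=1}^m\max(r,|j|)$. Any $m$ consecutive integers include at least $\lfloor m/p^k\rfloor$ multiples of $p^k$, so $t(t-1)\cdots(t-m+1)$ has norm at most $N_m$. Next, $(\nabla^m\phi)(0)/m!$ is the sum of the residues of $\phi/\Pi$, where $\Pi=t(t-1)\cdots(t-m)$. On the disk centered at $i\in\{0,\dots,m\}$, the norm of $\Pi$ is $rN_iN_{m-i}\ge rN_m$. By Weierstrass division, the sum of the residues in that disk has norm at most $r\|\phi\|/(rN_m)$.

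(ii) By (i) and~\eqref{E:weights}, $u\mapsto\sum_m\binom tm\Delta^mu$ is a bounded linear map $A\to A_r$. It is multiplicative, as one checks at the points $t\in\Z_{\ge0}$, of which each disk contains infinitely many. Both norms are power-multiplicative, so the map has norm at most $1$. Take $g$ to be the image of $\xx$.
\end{proof}

If $f\equiv\xx\pmod{p^c}$ with $c>0$, then $\sigma$ extends to an isometric automorphism of $F$, and $|\Delta u|\le p^{-c}|u|$ for all $u\in F$. The constant $c_d$ comes from the following statement.

\begin{proposition}\label{P:key}
Suppose that $f\equiv\xx\pmod{p^c}$ with $c>c_d$. Then there are no $n\ge1$ and $u\in F$ with $|u|\le1$ and $\Delta^nu=n!$.
\end{proposition}

\begin{proof}
Suppose that $n$ and $u$ exist. Decreasing $c$, we may assume that $\lambda=\frac1{p-1}-c$ satisfies
\begin{equation}\label{E:lambda}
 0<\lambda<\frac{p^{1-d}}{p-1}.
\end{equation}
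Put $\epsilon=p^c\in K$ and $Y=\Delta/\epsilon$, so that
\begin{equation}\label{E:leibniz}
 Y(zz')=z\,Yz'+z'\,Yz+\epsilon\,Yz\,Yz'.
\end{equation}
We use $\OO$ for valuation rings and a tilde for residue fields. Let $E=\ker\Delta$, a closed subfield of $F$ containing $K$. The element $\tau=\Delta^{n-1}u/n!$ satisfies $\Delta\tau=1$. Hence $\tau$ is transcendental over $E$, and $\ker\Delta^m$ is the space of polynomials in $E[\tau]$ of degree less than $m$. In particular, $u$ is a monic polynomial of degree $n$. All degrees below are degrees in $\tau$.

\medskip
\emph{Step 1: Orthonormal bases.}
We first show that $F$ has an orthonormal basis as a Banach space over $E$. Let $F_1$ be the closed subfield generated over $E$ by lifts of a transcendence basis of $\widetilde F/\widetilde E$. For any complete valued field $L$, the completion of $L(z)$ for the Gauss norm has an orthonormal basis of partial fractions, whose denominators are powers of fixed monic lifts of the monic irreducible polynomials over $\widetilde L$. By induction, $F_1$ has an orthonormal basis over $E$. Lift a basis of the finite extension $\widetilde F/\widetilde F_1$, with $1$ among the lifts, and let $\Lambda$ be the $\OO_{F_1}$-span of the lifts. For small $s>0$, the module $\Lambda+p^s\OO_F$ contains $x_1,\dots,x_d$ and the pairwise products of the lifts. It is then a closed subring that maps onto $\widetilde F$, so it contains the inverses of its elements of norm $1$, and therefore it equals $\OO_F$. By completeness $\Lambda=\OO_F$, which gives the required basis.

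By Gaussian elimination, every finite-dimensional $E$-subspace of $F$ has an orthonormal basis. Hence the valuations of the monic polynomials of degree $m$ attain a maximum, which we call $-\ell_m$. If for each $m$ we choose a polynomial of degree $m$ and valuation $0$ whose leading coefficient has valuation $\ell_m$, we obtain an orthonormal basis of $E[\tau]$.

\medskip
\emph{Step 2: Key polynomials.}
Clearly $\ell_{m+m'}\le\ell_m+\ell_{m'}$. Put $L_i=\ell_{p^i}$ and $e_i=pL_i-L_{i+1}\ge0$. We claim that if $m=\sum m_ip^i$ in base $p$, then
\begin{equation}\label{E:digits}
 \ell_m=\sum m_iL_i.
\end{equation}
Take a monic polynomial $Q$ of degree $m$ and valuation $-\ell_m$, and let $E_1$ be the fixed field of a Sylow $p$-subgroup of its Galois group over $E$. Since $[E_1:E]$ is prime to $p$ and the value group is divisible, $E_1/E$ is unramified. By the uniqueness in Hensel's lemma, $\widetilde E$ is separably closed in $\widetilde F$. So $F\otimes_EE_1$ is an unramified field extension of $F$, and an orthonormal basis of $E_1/E$ containing $1$ stays orthonormal over $F$. Taking the coordinate along $1$ shows that a monic element of $E_1[\tau]$ of degree $p^i$ has valuation at most $-L_i$. Over $E_1$, the irreducible factors of $Q$ have $p$-power degree. Since $pL_i\ge L_{i+1}$, this gives $\ell_m\ge\sum m_iL_i$, and the opposite inequality is subadditivity.

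Choose $y_i$ of degree $p^i$ and valuation $0$, with leading coefficient of valuation $L_i$. Translating $\tau$ by an element of $E$, we may assume that $y_0\in E\tau$. By~\eqref{E:digits}, the products $\yy^m=\prod y_i^{m_i}$ form an orthonormal basis of $E[\tau]$. Let $P_j$ be the $\OO_E$-span of the $\yy^m$ with $m<p^j$. Comparing leading coefficients gives
\begin{equation}\label{E:relation}
 y_i^p\in p^{e_i}\OO_E^\times\,y_{i+1}+P_{i+1}.
\end{equation}
Similarly, for $m\ge1$ the polynomial $Y\yy^m$ has degree $m-1$, and its coefficient on $\yy^{m-1}$ has valuation $\ell_m-\ell_{m-1}+v(m)-c\ge0$. By~\eqref{E:digits} this depends only on $v(m)$; call it $\eta_{v(m)}$. Put $\delta(m)=\eta_{v(1)}+\cdots+\eta_{v(m)}$. Then
\begin{equation}\label{E:eta}
 \eta_0=L_0-c,\qquad \eta_{i+1}=\eta_i+1-e_i,\qquad \delta(p^i)=L_i+p^i\lambda-\frac1{p-1}.
\end{equation}

\medskip
\emph{Step 3: A path of subrings.}
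A \defi{stage} is a pair $(j,s)$ with $j\ge1$ and $0\le s<e_{j-1}$, or the pair $(0,0)$. At a given stage, put
\[
 y=p^sy_j,\qquad B=\OO_E[y_0,\dots,y_{j-1},y],\qquad N=p^{j+1}.
\]
A monomial in the generators of $B$ that is divisible by $y_i^p$ for some $i<j$ can be rewritten using~\eqref{E:relation}. Each resulting term has lower degree, or the same degree and fewer factors. Hence $B=\bigoplus_{i\ge0}P_jy^i$. A new factor $y$ always comes with a coefficient of valuation $e_{j-1}-s>0$. So the image $\kappa_j$ of $P_j$ in $\widetilde F$ is a ring, hence a field of degree $p^j$ over $\widetilde E$, and $B/\mm B$ is the polynomial ring $\kappa_j[y]$. Since $Y$ maps the generators into $P_j$, we have $YB\subset B$.

The algebraic closure of $\widetilde E$ in the finitely generated extension $\widetilde F$ is finite over $\widetilde E$. So there is a least $k\ge0$ with $e_i=0$ for all $i\ge k$. Then $\ell_{mp^k}=mL_k$ for all $m$, which has two consequences. First, the powers of $y_k$ are orthonormal, so $\widetilde F$ is transcendental over $\widetilde E$. Each $\kappa_j$ therefore has transcendence degree at most $d-1$ over the perfect field $\widetilde K$, and
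\begin{equation}\label{E:pdegree}
 [\kappa_j:\kappa_j^p]\le p^{d-1}.
\end{equation}
Second, the monic polynomial $u^{p^k}$ shows that $L_k\le0$. Thus $L_i\le0$ for $i\ge k$, and by descending induction
\begin{equation}\label{E:tail}
 L_i\le e_i+e_{i+1}+\cdots\qquad\text{for all $i$.}
\end{equation}
Since $L_0\ge c>0$, we have $k\ge1$. If $d=1$, then $\kappa_k$ is a nontrivial algebraic extension of $\widetilde K$, which is impossible. So from now on $d\ge2$. From $(p^k-p^{k-1})\eta_0\le\delta(p^k)\le p^k\lambda$ we get
\begin{equation}\label{E:eta0}
 \eta_0\le p\lambda/(p-1).
\end{equation}

The \defi{height} $J=s+\sum_{i\ge j}e_i$ identifies the set of stages with a closed interval, running from $(k,0)$ at height $0$ to $(0,0)$. If we put $s=e_{j-1}$, the formula $B=\bigoplus P_jy^i$ still holds, and by~\eqref{E:relation} this $B$ is the ring of the stage with the corresponding height.

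\medskip
\emph{Step 4: Approximate constants.}
At each stage we define a number $\chi\in[\frac12,1]$ and, for $z\in B$, an element $\Phi(z)\in B$ with the same degree and leading coefficient as $z^p$, such that
\begin{equation}\label{E:Phi}
 \Phi(z)\equiv z^p\pmod{\mm B},\qquad Y\Phi(z)\in p^\chi B.
\end{equation}

If $(p,d)\ne(2,2)$, let $\chi=1$ and $\Phi(z)=z^p-\tau(\Delta z)^p$. We have $\tau\in p^{-L_0}B$ and $(p-1)c<1$, so
\[
 \Delta\Phi(z)=\bigl(\Delta(z^p)-(\Delta z)^p\bigr)-(\tau+1)\,\Delta\bigl((\Delta z)^p\bigr)\in p\epsilon B+p^{-L_0}\epsilon^{2p}B.
\]
By~\eqref{E:lambda} and~\eqref{E:eta0},
\[
 (2p-1)c-L_0=2-2(p-1)\lambda-\eta_0\ge2-p^{1-d}\Bigl(2+\frac p{(p-1)^2}\Bigr)\ge1.
\]
This also gives $pc-L_0>0$, so~\eqref{E:Phi} holds.

If $p=d=2$, then $c>\frac12$, so $\sigma^2\equiv1$ on $B/2B$. The identity
\[
 Y^2(zz')=z\,Y^2z'+2\,Yz\,\sigma(Yz')+Y^2z\,\sigma^2z'
\]
shows that $Y^2$ is a derivation of $B/2B$. Let $\alpha$ be the largest number in $[0,\frac12]$ with $Y^2B\subset p^\alpha B$. It can be read off from the matrix of $Y^2$ on the elements of $B$ of degree less than $m$, for any $m\ge N$, so it is a continuous function of $J$. Let $\chi=\frac12+\alpha$ and $\Phi(z)=z\,\sigma z$. Then $Y\Phi(z)=\sigma z\,(2Yz+\epsilon Y^2z)$, so~\eqref{E:Phi} holds again.

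Let $V=\bigoplus_{i<p}P_jy^i$ be the set of elements of $B$ of degree less than $N$. Since $\Phi(y)\in y^p+V$, we have $B=\bigoplus_{i\ge0}V\Phi(y)^i$, and modulo $p^\chi$ the operator $Y$ commutes with multiplication by $\Phi(y)$. So $V/p^\chi V\simeq B/(p^\chi,\Phi(y))$ is a ring on which $Y$ satisfies~\eqref{E:leibniz}, and its reduction modulo $\mm$ is $\kappa_j[y]/(y^p)$. By~\eqref{E:Phi}, every element of the field $\kappa'=\widetilde E\kappa_j^p$ lifts to an element of $V/p^\chi V$ killed by $Y$. By~\eqref{E:pdegree}, the degree $h=[\kappa':\widetilde E]$ is a power of $p$ with $h\ge N/p^d$.

\medskip
\emph{Step 5: Elementary divisors.}
Let $\nu_1\le\cdots\le\nu_N=\infty$ be the valuations of the elementary divisors of $Y$ on $V$. Use the basis $p^{sm_j}\yy^m$, $0\le m<N$, and call the digit $m_j$ the \defi{weight} of this basis vector. The only nonzero minor of size $N-1$ is triangular, so
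\begin{equation}\label{E:det}
 \nu_1+\cdots+\nu_{N-1}=\delta(N-1)+(p-1)s.
\end{equation}
Define
\[
 \beta=\frac{p^d}N\sum_{i=1}^N\min(\nu_i,\chi)-\chi.
\]
This is a continuous function of $J$. Indeed, for fixed $j$ the valuations of the minors are affine functions of $s$. At $s=e_{j-1}$, Step~4 shows that $V/p^\chi V$ with its operator $Y$ becomes a direct sum of copies of the corresponding module for the stage at that height.

Let $Z\subset\kappa_j[y]/(y^p)$ be the reduction of the kernel of $Y$ on $V/p^\chi V$. Its dimension over $\widetilde E$ is the number of $i$ with $\nu_i\ge\chi$, and it is a $\kappa'$-vector space containing $\kappa'$. Hence $\beta\ge0$. Call the stage \defi{regular} if $\dim Z=N/p^d$, in which case $Z=\kappa'$ and $h=N/p^d$. Otherwise $\dim Z\ge2N/p^d$. The stage $(0,0)$ is not regular, since there $N<p^d$.

\smallskip
\emph{Claim 1. At a regular stage, $\beta$ has right derivative $p-1$.}

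Here $\nu_{N-h}<\chi\le\nu_{N-h+1}$, and this persists when $s$ increases slightly. So $h\beta=\nu_1+\cdots+\nu_{N-h}$ is the least valuation of a minor of size $N-h$. Let $Z^*$ be the reduction of the module of linear forms on $V/p^\chi V$ that kill the image of $Y$; it has dimension $h$. The last coordinate $\phi$ is such a form, and by~\eqref{E:leibniz} so is $z\mapsto\phi(z'z)$ whenever $Yz'=0$. Thus $Z^*$ consists of the forms $z\mapsto\phi(z'z)$ with $z'\in\kappa'$. They involve only coordinates of weight $p-1$, whereas $Z$ lies in the span of the basis vectors of weight $0$.

By the Smith normal form and the Cauchy--Binet formula, a minor of size $N-h$ has the least valuation exactly when $Z$ projects isomorphically onto the coordinates of the omitted columns, and $Z^*$ onto those of the omitted rows. For such a minor, the omitted columns therefore have weight $0$ and the omitted rows have weight $p-1$. Increasing $s$ by $s'$ adds to the valuation of each entry $s'$ times the weight of its column, minus $s'$ times the weight of its row. So it adds $(p-1)hs'$ to the valuation of each of these minors. This proves Claim~1.

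\smallskip
\emph{Claim 2. At a stage that is not regular, $\chi=1$ and $\beta\ge1$.}

We have $\beta\ge\chi$, so it suffices to rule out the case $p=d=2$ and $\alpha<\frac12$. In that case $Y$ and $D=Y^2/p^\alpha$ are $\OO_E$-derivations of $B/p^{1/2}B$. They extend to its localization $O$ at the prime ideal generated by $\mm$. The module $\Omega=\Omega_{O/\OO_E}$ is finitely generated, and its reduction $\Omega_{\kappa_j(y)/\widetilde E}$ has dimension $1$ if $\kappa'=\kappa_j$ and $2$ otherwise. In the first case put $w=0$. In the second, $h=N/4$, so $Z\ne\kappa'$; choose $w\in V$ with $Yw\in p^\chi V$ whose reduction is not in $\kappa'$. This reduction is then not in $\kappa'(y^2)$, so its differential is nonzero. In both cases $\Omega/O\,dw$ is cyclic, and $Y$ and $D$ kill $w$ in $O$. Hence
\[
 Yz\,Dz'=Dz\,Yz'\quad\text{in $O$, for all $z,z'\in B$.}
\]
Let $v_B(z)$ be the largest $s'$ with $z\in p^{s'}B$. This is a valuation, because $B/\mm B$ is a domain. Choose $z'$ with $v_B(Dz')=0$. Then $v_B(Yz')\le\alpha$, so there is a $z\in B$ of least degree with $v_B(Yz)<\frac12$. The identity above gives $v_B(Dz)\le v_B(Yz)$. So $z_1=Yz/p^{v_B(Yz)}\in B$ satisfies $v_B(Yz_1)\le\alpha<\frac12$ and has smaller degree than $z$. This contradiction proves Claim~2.

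\medskip
\emph{Step 6: Conclusion.}
By~\eqref{E:eta} we have $\eta_{j+1}\ge1-e_j$, so $\delta(N-1)+1\le\delta(N)+e_j$. Together with \eqref{E:det}, \eqref{E:eta}, and~\eqref{E:tail}, this shows that at every stage
\begin{equation}\label{E:final}
 \frac N{p^d}(\chi+\beta)\le\delta(N-1)+(p-1)s+1\le N\lambda+(p-1)J-\frac1{p-1}.
\end{equation}
By continuity and Claim~2, there is a least height $J_0$ at which $\chi=1$ and $\beta\ge\frac1{p-1}$. Let $\beta_0$ be the value of $\beta$ there. If $J_0=0$, then~\eqref{E:final} gives $\lambda\ge p^{-d}(1+\frac1{p-1})$. If $J_0>0$, then all lower stages are regular, so they have $N\ge p^d$, and $(p-1)J_0\le\beta_0$ by Claim~1. Letting $J$ increase to $J_0$ in~\eqref{E:final}, we get, for some $N\ge p^d$,
\[
 \lambda\ge\frac{1+\beta_0}{p^d}-\frac1N\Bigl(\beta_0-\frac1{p-1}\Bigr)\ge\frac1{p^d}\Bigl(1+\frac1{p-1}\Bigr).
\]
In both cases~\eqref{E:lambda} is contradicted.
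\end{proof}

\begin{corollary}\label{C:displacement}
Every $r$-interpolation $g$ of a map $f\in R\langle\xx\rangle^d$ satisfies
\[
 \|g-\xx\|\le p^{c_d}\,\|f-\xx\|.
\]
\end{corollary}

\begin{proof}
Suppose not. Choose $\vartheta\in R$ and $\xi\in R^d$ with $|\vartheta|=\|g-\xx\|=\|g(\xi,t)-\xi\|$. Conjugating $f$ and $g$ by $\xx\mapsto\xi+\vartheta\xx$, we reduce to the case where $\|g-\xx\|=1$ and $\|f-\xx\|<p^{-c_d}$. Some component $g_l-x_l$ has norm $1$ on one of the disks of $G_r$, but its values at $t\in\Z_{\ge0}$ have norm less than $1$. So $g_l$, viewed as an analytic function of $t$ over $F$, has nonconstant reduction on that disk, and hence has a zero there over an algebraic closure of $F$. It vanishes identically on no disk, since $|g_l(\xx,m)|=1$ for $m\in\Z_{\ge0}$.

By Weierstrass preparation, there is a monic $W\in F[t]$, of degree $n\ge1$, whose roots are the zeros of $g_l$ in $G_r$ counted with multiplicity. We have $g(f(\xx),t)=g(\xx,t+1)$, since this holds for $t\in\Z_{\ge0}$. So applying $\sigma$ to the coefficients of $W(t)$ gives $W(t+1)$. Thus $u=W(0)$ satisfies $\sigma^mu=W(m)$, and $\Delta^nu=n!$. The roots of $W$ lie in the unit disk, so $|u|\le1$. This contradicts Proposition~\ref{P:key}.
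\end{proof}

If $g$ is an $r$-interpolation and $u\in A$, then expanding $u(g)$ about $\xx$ and using Lemma~\ref{L:amice}(i) gives
\begin{equation}\label{E:taylor}
 \Delta^mu=\sum_{\ii\in\Z_{\ge0}^d}\Gamma_{m,\ii}\,\frac{\partial^\ii u}{\ii!},
 \qquad \Gamma_{m,\ii}=\nabla^m(g-\xx)^\ii\big|_{t=0},
 \qquad \|\Gamma_{m,\ii}\|\le\frac{\|g-\xx\|^{|\ii|}}{w_m},
\end{equation}
where $|\ii|=i_1+\cdots+i_d$. Since $\|\partial^\ii u/\ii!\|\le\|u\|$, we have in particular $\|\Delta^m\|\le1/w_m$. When $\|g-\xx\|<1$, the next result removes the factor $p^{s_p(m)/(p-1)}$ that this estimate and~\eqref{E:weights} would allow.

\begin{proposition}\label{P:bound}
Suppose that $\rho(\Delta)<a=a(r)$, and that the $r$-interpolation of $f$ satisfies $\|g-\xx\|\le p^{-b}$ with $0<b\le\frac1{p-1}$. Then $\|\Delta^m\|\le(4d/b)^d\,a^m$ for all $m\ge0$.
\end{proposition}

\begin{proof}
Let $u\in A$ have norm $1$. The numbers $\|\Delta^mu\|/a^m$ tend to $0$. Let $C$ be their maximum, and let $m$ be the last index at which it is attained. Let $T$ be the set of $i\in\{0,\dots,m\}$ with $p\nmid\binom mi$, and let $n=\#T$. For $i\in T$ there are no carries in adding $i$ and $m-i$, so $w_iw_{m-i}=w_m$. In terms of the digits $m_k$ of $m$, we have $n=\prod(m_k+1)\ge p^{s_p(m)/(p-1)}$, so $a^mw_m\ge1/n$ by~\eqref{E:weights}.

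Consider $H=\det(\Delta^{m+i-j}u)_{i,j\in T}$. The diagonal term has norm $(Ca^m)^n$. Every other term contains an entry with $i>j$, so has smaller norm. Thus $\|H\|=(Ca^m)^n$.

Now expand each entry $\Delta^i(\Delta^{m-j}u)$ by~\eqref{E:taylor}, and use $\|\Delta^{m-j}u\|\le1/w_{m-j}$. The Cauchy--Binet formula gives $\|H\|\le p^{-b\Sigma}w_m^{-n}$, where $\Sigma$ is the least possible sum of the degrees of $n$ distinct monomials in $d$ variables. The $j$th smallest of these degrees is at least $j^{1/d}-1$, so $\Sigma/n\ge\frac12n^{1/d}-1$. Comparing the two estimates, and maximizing over $n^{1/d}$, we find
\[
 C\le p^b\,n\,p^{-bn^{1/d}/2}\le p^b\Bigl(\frac{2d}{\mathrm{e}\,b\log p}\Bigr)^d\le2\Bigl(\frac{2d}b\Bigr)^d\le\Bigl(\frac{4d}b\Bigr)^d.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:perturb}
Let $S$ and $S'$ be bounded operators on $A$, and let $a,C>0$. Suppose that $\|S^m\|\le Ca^m$ for all $m\ge0$ and that $\|S'-S\|<a/C$. Then $\rho(S')\le a$, and $\rho(S')<a$ if and only if $\rho(S)<a$.
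\end{lemma}

\begin{proof}
The norm $\|u\|'=\sup_m\|S^mu\|/a^m$ lies between $\|u\|$ and $C\|u\|$. It gives $\|S\|'\le a$ and $\|S'-S\|'<a$. Hence $\|S'\|'\le a$, and $\|S'^m-S^m\|'<a^m$ for all $m\ge1$. Finally, $\rho(S)<a$ holds if and only if $\|S^m\|'<a^m$ for some $m\ge1$, and likewise for $S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:stable}]
Note first that if $g$ is an interpolation with $\|g-\xx\|=1$, then some $g_l\bmod\mm$ has positive degree in $t$, because $g(\xx,0)=\xx$.

(a)$\Rightarrow$(b). Lemma~\ref{L:amice}(ii) gives an interpolation $g$. If $g_l\bmod\mm$ has degree $m>0$ in $t$, then $g_l^j\bmod\mm$ has degree $mj$, so $\|\Delta^{mj}(x_l^j)\|=|(mj)!|\ge\omega^{mj}$ for all $j$. This contradicts (a).

(b)$\Rightarrow$(a). In~\eqref{E:taylor}, $\|\Gamma_{m,\ii}/m!\|$ is at most $\|g-\xx\|^{|\ii|}$, and for each $\ii$ it tends to $0$ as $m\to\infty$. So $\|\Delta^m/m!\|\to0$. When $m$ is a power of $p$ we have $|m!|=\omega^{m-1}$, so $\|\Delta^m\|<\omega^m$ for some $m$.

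(b)$\Rightarrow$(c). The difference operator $\Delta'$ of $f'$ satisfies $\|\Delta'-\Delta\|\le\|f'-f\|$. If $\|f'-f\|<\omega\bigl(b/(4d)\bigr)^d$, then Proposition~\ref{P:bound} with $r=1$ and Lemma~\ref{L:perturb} give $\rho(\Delta')<\omega$, so $f'$ has an interpolation.

(c)$\Rightarrow$(b). Here $K$ is the original field, and $R/\mm$ is infinite. Suppose that $f$ has an interpolation $g$ such that $g_l\bmod\mm$ is not constant in $t$. Let
\[
 u=(x_l\cdot\sigma x_l\cdots\sigma^{p-1}x_l)^{p^k}.
\]
Then $u(g)\bmod\mm$ is not constant in $t$, so $\|u(g)-u\|=1$. But $f^p=g(\xx,p)\equiv\xx\pmod p$, so $\Delta u\to0$ as $k\to\infty$. Fix $\gamma\in K$ with $\|\gamma\,\partial g/\partial t\|>1$. For large $k$, the maps
\[
 f_s(\xx)=g(\xx,\,1+s\gamma\,\Delta u),\qquad s\in R,
\]
are defined and are all as close to $f$ as we wish. The identity $g(g(\xx,t),t')=g(\xx,t+t')$ gives $f_s^n(\xx)=g\bigl(\xx,\,n+s\gamma\sum_{i<n}(\Delta u)(f_s^i(\xx))\bigr)$. So the derivative of $f_s^n$ at $s=0$ is $\Psi(\xx,n)$, where
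\[
 \Psi=\gamma\,(u(g)-u)\,\frac{\partial g}{\partial t}.
\]
Since $\|\Psi\|>1$, some $(\nabla^m\Psi)(\xx,0)/m!$ has norm greater than $1$. This is the coefficient of $s$ in $\Delta_s^m\xx/m!\in K\langle\xx,s\rangle^d$, where $\Delta_s$ is the difference operator of $f_s$. As $R/\mm$ is infinite, $\|\Delta_s^m\xx/m!\|>1$ for some value $s\in R$. By~\eqref{E:mahler}, this $f_s$ has no interpolation, so (c) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $b=c-c_d$ and $C=(4d/b)^d$. By Corollary~\ref{C:displacement}, every $r$-interpolation of $f$ satisfies $\|g-\xx\|\le p^{-b}$. This proves the last assertion. With Theorem~\ref{T:stable}, it also shows that $f$ has an interpolation if and only if $\rho(\Delta)<\omega$.

Let $a_0=\max(\omega,\rho(\Delta))$, which is less than $1$. Every $a\in(a_0,1)$ has the form $a(r)$, so Lemma~\ref{L:amice}(ii) and Proposition~\ref{P:bound} give $\|\Delta^m\|\le Ca^m$. Hence $\|\Delta^m\|\le Ca_0^m$ for all $m$.

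Let $\sigma_q$ be the $K\langle x_1^q,\dots,x_d^q\rangle$-linear operator on $A$ with matrix $M_q(f)$. It agrees with $\sigma$ on the basis monomials, so
\[
 \|\sigma_q-\sigma\|\le\max_l\|(f_l)^q-x_l^q\|
 \le\max_{1\le i\le q}\Bigl|\binom qi\Bigr|\,p^{-ci}
 \le\frac1q\max_{i\ge1}\,ip^{-ci}\le\frac1{qb}\le\frac1{4dC}<\frac\omega C.
\]
Apply Lemma~\ref{L:perturb} with $a=a_0$. If $\rho(\Delta)<\omega$, it gives $\rho(\sigma_q-1)<\omega$; otherwise it gives $\rho(\sigma_q-1)=\rho(\Delta)\ge\omega$. Finally, $\rho(\sigma_q-1)=\lim\|(M_q(f)-I)^m\|^{1/m}$ is the largest value of $|\mu-1|$ over the eigenvalues $\mu$ of $M_q(f)$.
\end{proof}

\begin{remark}\label{R:congruence}
For $c>c_d$, the two theorems together show that the existence of an interpolation depends only on $f$ modulo an explicit power of $p$, determined by $p$, $d$, and $c$. When there is no interpolation, the proof shows that $\rho(\Delta)=\max|\mu-1|$ exactly.
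\end{remark}

\begin{remark}\label{R:sharp}
The threshold $c_d$ is optimal for all $p$ and $d$. Take $K=\C_p$, choose $\epsilon$ with $v(\epsilon)=c_d$, and let
\[
 f_i=x_i+\epsilon\,(x_1\cdots x_{i-1})^{p-1},\qquad i=1,\dots,d.
\]
Give $x_i$ degree $p^{i-1}$. Then $\Delta$ lowers degrees, so $\Delta^m\xx=0$ for $m>p^{d-1}$. For $m\le p^{d-1}$ we have $v(m!)\le mc_d$, with equality at $m=p^{d-1}$. So $f$ has an interpolation $g$.

Moreover $\|g-\xx\|=1$. This is clear for $d=1$. For $d\ge2$, the operator $\Delta/\epsilon$ reduces modulo $\mm$ to the derivation $\sum_i(x_1\cdots x_{i-1})^{p-1}\partial/\partial x_i$. Modulo $(x_1^p,\dots,x_d^p)$ there is one monomial in each degree $m<p^d$, and for $m\ge1$ the derivation sends it to a nonzero multiple of the monomial of degree $m-1$. So $\|\Delta^mx_d/m!\|=1$ for $m=p^{d-1}$.

Thus equality holds in Corollary~\ref{C:displacement}, and by Theorem~\ref{T:stable} the map $f$ is a limit of maps with no interpolation. Among maps congruent to $\xx$ modulo $p^{c_d}$, the existence of an interpolation is therefore not determined by the map modulo any power of $p$. The eigenvalue test also fails at $c=c_d$, whatever $q$ is. Indeed, $\sigma_q-1$ lowers degrees, so $M_q(f)$ is unipotent, and all maps close enough to $f$ pass the test.
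\end{remark}

\begin{remark}
At Poonen's endpoint $c=\frac1{p-1}$ the criterion takes a simpler form. Let $f=\xx+\pi h$ with $|\pi|=\omega$ and $h\in R\langle\xx\rangle^d$. Modulo $p$, the operator $\Delta/\pi$ is linear over $R\langle x_1^p,\dots,x_d^p\rangle$, on a free module of rank $p^d$. Modulo $\mm$, it is the derivation $D=\sum h_i\,\partial/\partial x_i$ of $(R/\mm)[\xx]$. So $\rho(\Delta)<\omega$ exactly when $D$ is nilpotent, and $f$ has an interpolation if and only if $D^{p^d}=0$. Over $\Q_2$ this decides the question for all $f\equiv\xx\pmod2$: for example, $x+2x^2$ has an interpolation, while $x+2x^3$ and $-x$ have none. The range $c_d<c<\frac1{p-1}$ contributes further maps only when $K$ is ramified.
\end{remark}

\begin{thebibliography}{BGT10}

\bibitem[Ami64]{Ami64}
Y.~Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France \textbf{92} (1964), 117--180.

\bibitem[Bel06]{Bel06}
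J.~P. Bell, \emph{A generalised Skolem--Mahler--Lech theorem for affine varieties}, J. London Math. Soc. (2) \textbf{73} (2006), 367--379; corrigendum, \textbf{78} (2008), 267--272.

\bibitem[BGT10]{BGT10}
J.~P. Bell, D.~Ghioca, and T.~J. Tucker, \emph{The dynamical Mordell--Lang problem for \'etale maps}, Amer. J. Math. \textbf{132} (2010), 1655--1675.

\bibitem[CJ24]{CJ24}
S.~Cantat and S.~U. Jang, \emph{Orbits of automorphism groups of affine surfaces over $p$-adic fields}, preprint, 2024, arXiv:2410.08579.

\bibitem[CX18]{CX18}
S.~Cantat and J.~Xie, \emph{Algebraic actions of discrete groups: the $p$-adic method}, Acta Math. \textbf{220} (2018), 239--295.

\bibitem[CD94]{CD94}
G.~Christol and B.~Dwork, \emph{Modules diff\'erentiels sur des couronnes}, Ann. Inst. Fourier (Grenoble) \textbf{44} (1994), 663--701.

\bibitem[DR80]{DR80}
B.~Dwork and P.~Robba, \emph{Effective $p$-adic bounds for solutions of homogeneous linear differential equations}, Trans. Amer. Math. Soc. \textbf{259} (1980), 559--577.

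\bibitem[Mac36]{Mac36}
S.~MacLane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. \textbf{40} (1936), 363--395.

\bibitem[Poo14]{Poo14}
B.~Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond. Math. Soc. \textbf{46} (2014), 525--527.

\bibitem[RL03]{RL03}
J.~Rivera-Letelier, \emph{Dynamique des fonctions rationnelles sur des corps locaux}, Ast\'erisque \textbf{287} (2003), 147--230.

\bibitem[Ter26]{Ter26}
K.~Terskii, \emph{Orbits of $p$-adic flows: balls, time-one maps and minimal group actions}, preprint, 2026, arXiv:2611.24982.

\bibitem[Xie23]{Xie23}
J.~Xie, \emph{Around the dynamical Mordell--Lang conjecture}, preprint, 2023, arXiv:2307.05885.

\end{thebibliography}

\end{document}
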